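# Infinite paths in ordinal graphs, pseudo-Lusin families, and ω-Erdős cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Hajnal and Milner asked for which limit ordinals α every graph on α has an infinite path or an independent set of order type α. We prove that the statement "this holds for every limit ordinal" is equiconsistent with the existence of an ω-Erdős cardinal. In the constructible universe we characterize all the exceptional ordinals. There, indecomposable exceptions of cardinality κ exist exactly when κ is regular, uncountable and below the first ω-Erdős cardinal. The main tool is a covering property related to the pseudo-Lusin sets of Bartoszyński, Just and Scheepers.

## 1. Introduction

Write $P(\alpha)$ for the relation $\alpha\to(\alpha,\text{infinite path})^2$. It says that every graph on $\alpha$ has an independent set of order type $\alpha$ or a one-way infinite path. The path need not be increasing.

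Erdős, Hajnal and Milner [EHM] asked in 1970 which limit ordinals satisfy $P(\alpha)$. This is Problem 601 in the list [Bl]. The best previous results known to me are the following.

* $P(\alpha)$ holds for all limit $\alpha<\omega_1^{\omega+2}$ (Erdős–Hajnal–Milner [EHM]).
* Under $\diamondsuit$, $P(\alpha)$ fails whenever $\omega_1^{\omega+2}\le\alpha<\omega_2$ (Baumgartner–Larson [BL]).
* Under GCH, $P(\alpha)$ fails for cofinally many ordinals of cardinality $\aleph_m$, for each finite $m\ge2$ (Larson [L1]). That paper also discusses extending the positive result to these cardinalities through set mappings.
* Under Martin's Axiom, $P(\alpha)$ holds for all limit $\alpha<2^{\aleph_0}$ (Larson [L2]).

These results leave open whether ZFC proves that a counterexample exists. They also do not answer the question for all ordinals in any model. We settle both points.

An ordinal is *indecomposable* if it equals $\omega^\gamma$ for some $\gamma\ge1$. Every nonzero limit ordinal is uniquely a finite nonincreasing sum of indecomposable ordinals, called its *terms*. A cardinal $\lambda$ is *ω-Erdős* if $\lambda\to(\omega)^{<\omega}_2$.

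**Theorem A.** *The theory ZFC + "$P(\alpha)$ holds for every limit ordinal $\alpha$" is equiconsistent with ZFC + "there is an ω-Erdős cardinal". More precisely:*

1. *If $L$ has no ω-Erdős cardinal, then in $V$ there is an indecomposable $\beta$ of cardinality $(\beth_\omega)^+$ for which $P(\beta)$ fails.*
2. *If there is an ω-Erdős cardinal, then in some ccc forcing extension $P(\alpha)$ holds for every limit ordinal $\alpha$.*

The obstruction to $P$ is a covering property that does not mention graphs.

**Definition.** Let $\beta$ be indecomposable and $\lambda$ an infinite cardinal. A subset of $\beta$ is *small* if its order type is less than $\beta$. We say that $\beta$ is *$\lambda$-Lusin* if there are small sets $D_x$ $(x<\lambda)$ such that each point of $\beta$ lies in $D_x$ for all but finitely many $x$. We call $(D_x)$ a *Lusin family*.

**Theorem B.** *Assume $V=L$. Let $\eta$ be the least ω-Erdős cardinal, or $\infty$ if there is none.*

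1. *For a limit ordinal $\alpha$, $P(\alpha)$ fails if and only if $\alpha$ has a term $\beta$ such that $|\beta|$ is regular and uncountable and $\beta$ is $|\beta|$-Lusin.*
2. *There is an indecomposable counterexample of cardinality $\kappa$ if and only if $\kappa$ is regular and $\omega<\kappa<\eta$. In that case such counterexamples are cofinal in $\kappa^+$.*
3. *For every regular $\kappa\ge\omega_2$, $P$ holds on a closed unbounded subset of $\kappa^+$.*

Thus the single threshold found at cardinality $\aleph_1$ has no analogue at the regular cardinals in $[\omega_2,\eta)$.

Both theorems follow from ZFC results. Let $\mathrm{Fr}(\lambda)$ be the *free subset property*: every algebra on $\lambda$ with countably many finitary operations has an infinite subset in which no element is generated by the others.

**Theorem C.** *Let $\kappa$ be an uncountable cardinal, and let $\beta$ be an indecomposable ordinal of cardinality $\kappa$.*

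1. *If $\mathrm{Fr}(\kappa)$ holds, then no ordinal is $\kappa$-Lusin. If it fails, then the $\kappa$-Lusin ordinals below $\kappa^+$ are cofinal in $\kappa^+$.*
2. *If $\kappa$ is regular, $\diamondsuit_\kappa$ holds and $\beta$ is $\kappa$-Lusin, then $P(\beta)$ fails.*
3. *If $\beta$ is not $\kappa$-Lusin, then $P(\beta)$ holds.*
4. *If $\kappa$ is singular, and either is a strong limit or has cofinality $\omega$, then $P(\beta)$ holds.*

### The method

Bartoszyński, Just and Scheepers [BJS] call a subset of a directed set *$(\theta,\lambda)$ pseudo-Lusin* if it has size $\lambda$ and each element lies above fewer than $\theta$ of its members. They use such sets to organize a cofinal family so that each member has few predecessors. They then build coherent decompositions by a recursion in which each step has only a few earlier objects to respect.

A similar structure appears in the ideal of small subsets of an ordinal. A Lusin family is an $(\omega,\lambda)$ pseudo-Lusin set in that ideal, since any infinitely many of its members cover $\beta$. It lets us distribute $\kappa$ requirements so that each vertex handles finitely many, while each requirement is handled by all vertices outside a small set.

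**Example.** The ordinal $\omega_1^{\omega+2}$ is $\omega_1$-Lusin. Cut it into consecutive intervals $B_a$ $(a<\omega_1)$ of type $\omega_1^{\omega+1}$. By the Milner–Rado paradox, each $B_a$ is an increasing union of sets $B_{a,n}$ $(n<\omega)$ of type less than $\omega_1^\omega$. Fix injections $e_a:a\to\omega$. Then the sets
$$D_x=\bigcup_{a\le x}B_a\ \cup\ \bigcup_{a>x}B_{a,e_a(x)}\qquad(x<\omega_1)$$
form a Lusin family.

Other ingredients also have precedents. The passage through finite set mappings comes from [EHM], and the use of diamond from [BL]. One-sided free sequences occur in Shelah [S1], and trees of finite free sequences in Dougherty [Do, §7]. The minimization in Lemma 3.1 is a standard device for free sets; compare [K].

## 2. Preliminaries

We use the following published results. For (F1) and (F2), see also [Do, Theorem 3.3 and Corollary 3.4].

* **(F1)** If $\lambda$ is ω-Erdős, then $\mathrm{Fr}(\lambda)$ holds. The property $\mathrm{Fr}(\lambda)$ is preserved by ccc forcing and passes down to $L$ (Devlin [De]).
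* **(F2)** If $V=L$, then $\mathrm{Fr}(\lambda)$ holds if and only if $\lambda\to(\omega)^{<\omega}_2$ (Devlin–Paris [DP]).
* **(F3)** If $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit_{\mu^+}$ holds (Shelah [S2]).
* **(F4)** If $0^\#$ exists, then $L$ has an ω-Erdős cardinal. Otherwise $2^\mu=\mu^+$ for every singular strong limit $\mu$ (Silver, Jensen; see [J]).
* **(F5)** In $L$, GCH holds and $\diamondsuit_\kappa$ holds for all regular uncountable $\kappa$ (Gödel, Jensen; see [J]).
* **(F6)** For each $\lambda$, some ccc extension satisfies MA and $2^{\aleph_0}>\lambda$ (Solovay–Tennenbaum; see [J]).

Suppose that a well-ordered set $W$ has indecomposable type. Its subsets of smaller type form a proper ideal, which contains all subsets of smaller cardinality. We fix an ultrafilter $U_W$ on $W$ all of whose members have type $\operatorname{otp}W$.

In this paper a *forest* is a strict partial order $\prec$ with no infinite chain, in which each set of *ancestors*
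$$a(y)=\{x:x\prec y\}$$
is a chain. In particular $a(y)$ is finite. Order types always refer to the ordinal order, never to $\prec$. Put
$$K(X)=\{y:a(y)\cap X\ne\emptyset\}.$$
If $X$ and $X'$ are subsets of one antichain, then
$$K(X)\cap K(X')=K(X\cap X').\tag{1}$$

The next lemma is the usual normal spanning tree argument.

**Lemma 2.1.** *$P(\alpha)$ holds if and only if every forest on $\alpha$ has an antichain of type $\alpha$.*

*Proof.* For the forward direction, it suffices to show that the comparability graph of a forest has no infinite path. On such a path, choose a vertex $v$ with the fewest ancestors. The path cannot leave $\{y:v\preceq y\}$, since it could do so only through an ancestor of $v$. Repeating the argument on the part of the path after $v$ produces an infinite chain.

Conversely, let $G$ be a graph with no infinite path. At stage $0$, choose a vertex $r_C$ in each component $C$ of $G$. At stage $n+1$, for each component $C$ from stage $n$ and each component $C'$ of $C-r_C$, choose $r_{C'}\in C'$ adjacent to $r_C$.

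An infinite nested sequence of these components would give an infinite path. Hence every vertex is eventually chosen, and declaring $r_C\prec y$ for $y\in C\setminus\{r_C\}$ defines a forest. Adjacent vertices stay in one component until one of them is chosen, so they are comparable. Thus every antichain is independent in $G$. ∎

**Lemma 2.2.** *A limit ordinal satisfies $P$ if and only if all its terms do.*

*Proof.* Cut $\alpha$ into consecutive intervals whose types are its terms $\beta_1\ge\dots\ge\beta_k$. By Cantor normal form, a subset of $\alpha$ has type $\alpha$ exactly when it meets the $i$th interval in type $\beta_i$ for each $i$. The forward direction follows.

For the converse, take a forest on $\alpha$ and an antichain $A_i$ of type $\beta_i$ in each interval. Given $i\ne j$, split $A_i$ into its even and odd positions $A_i^0,A_i^1$. Both have type $\beta_i$. By (1), $K(A_i^0)$ and $K(A_i^1)$ are disjoint, so $A_j\setminus K(A_i^e)$ has type $\beta_j$ for some $e<2$. Replace $A_i$ by $A_i^e$, and $A_j$ by $A_j\setminus K(A_i^e)$. After treating every ordered pair $(i,j)$, the union of the $A_i$ is an antichain of type $\alpha$. ∎

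## 3. Lusin families and free sets

Let $f$ assign a finite subset of $\lambda$ to each nonempty finite sequence from $\lambda$. A finite or infinite sequence $(x_k)$ is *$f$-free* if
$$x_k\notin f(x_{k+1},\dots,x_n)\quad\text{for all indices }k<n.$$

**Lemma 3.1.** *$\mathrm{Fr}(\lambda)$ holds if and only if every such $f$ has an infinite $f$-free sequence.*

*Proof.* Assume $\mathrm{Fr}(\lambda)$. Code $f$ by the countably many operations "the $i$th element of $f(v_1,\dots,v_m)$", with value $0$ where this is undefined. Any injective sequence from a free set is $f$-free.

For the converse, take an algebra on $\lambda$, and write $\operatorname{cl}$ for the generated subalgebra. Well-order the tuples of each fixed length first by their maximum and then lexicographically. By adding countably many operations in $\omega$ rounds, we may assume:

> If $\tau$ is a term and $\tau(\bar u,\bar v)=z$ for some $\bar u$, then the entries of the least such $\bar u$ lie in $\operatorname{cl}(z,\bar v)$.

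Call an infinite sequence $(x_k)$ *separated* if $x_k\notin\operatorname{cl}\{x_j:j>k\}$ for all $k$. Such a sequence exists. Indeed, enumerate the terms in the variables $v_1,v_2,\dots$. For $t$ of length $m$, let $f(t)$ consist of the values at $t$ of those among the first $m$ terms that use only $v_1,\dots,v_m$. Every infinite $f$-free sequence is separated.

We define subalgebras $\lambda=M_0\supseteq M_1\supseteq\cdots$, each containing a separated sequence. Given $M_n$, choose a separated sequence $(x_k)$ in it with $x_0$ least possible, and put
$$b_n=x_0,\qquad M_{n+1}=\operatorname{cl}\{x_k:k\ge1\}.$$
Then $b_n\notin M_{n+1}$. Together with minimality, this gives $b_n<b_{n+1}$.

We claim that $\{b_n:n<\omega\}$ is free. Otherwise $b_n=\tau(\bar u,\bar v)$ for some $n$, where the entries of $\bar u$ are below $b_n$ and those of $\bar v$ lie in $M_{n+1}$. Replace $\bar u$ by the least solution of this equation. Its entries are still below $b_n$, and they now lie in $M_n$. Since $b_n\notin M_{n+1}$, some entry $u$ is outside $M_{n+1}$. If $(x_k)$ is the sequence chosen in $M_n$, then $(u,x_1,x_2,\dots)$ is separated and lies in $M_n$. This contradicts the minimality of $b_n$. ∎

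**Proof of Theorem C(1).** Suppose that $\mathrm{Fr}(\kappa)$ holds and that $(D_x:x<\kappa)$ is a Lusin family on an ordinal $\beta$ of any cardinality. For $y\le\beta$ put $\pi_x(y)=\operatorname{otp}(D_x\cap y)$. Then $\pi_x(y)<\beta$, and
$$y<y'\le\beta\ \text{ and }\ y\in D_x\quad\Longrightarrow\quad\pi_x(y)<\pi_x(y').\tag{2}$$
Define $v$ on finite sequences by $v(\emptyset)=\beta$ and $v(x^\frown t)=\pi_x(v(t))$. For nonempty $t$ we have $v(t)<\beta$, so
$$f(t)=\{x:v(t)\notin D_x\}$$
is finite.

Let $(x_k)$ be an infinite $f$-free sequence, and fix $n$. We show by downward induction on $k\le n$ that
$$v(x_k,\dots,x_n)<v(x_k,\dots,x_{n-1}).$$
For $k=n$ this says $v(x_n)<\beta$. The step from $k+1$ to $k$ follows from (2), because freeness gives $v(x_{k+1},\dots,x_n)\in D_{x_k}$. Taking $k=0$ and varying $n$ gives an infinite decreasing sequence of ordinals, a contradiction.

Now suppose that $\mathrm{Fr}(\kappa)$ fails. Let $\delta\in[\kappa,\kappa^+)$ be indecomposable. By Lemma 3.1 and a bijection between $\kappa$ and $\delta$, there is a map $f$ on finite sequences from $\delta$ with no infinite $f$-free sequence.

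Let $T$ be the tree of finite $f$-free sequences. Give it the Kleene–Brouwer order: $t<t'$ if $t$ properly extends $t'$, or if $t$ is smaller at the first place where they differ. This is a well-order, since $T$ has no infinite branch. All sequences of length one lie in $T$, so $\delta\le\operatorname{otp}T<\kappa^+$. Let $\beta$ be the largest indecomposable ordinal not exceeding $\operatorname{otp}T$. Then
$$\delta\le\beta<\kappa^+\quad\text{and}\quad\operatorname{otp}T<\beta\cdot\omega.$$

For $x<\delta$ put $T_x=\{t\in T:x^\frown t\in T\}$. The map $t\mapsto x^\frown t$ is an order isomorphism from $T_x$ onto the interval of $T$ consisting of the sequences that start with $x$. These intervals are pairwise disjoint. So only finitely many $T_x$ have type at least $\beta$, and we discard them.

A given $t\in T$ lies in $T_x$ unless $x\in f(t{\restriction}m)$ for some $1\le m\le|t|$. This excludes only finitely many $x$. Hence the remaining sets $T_x$, intersected with the initial segment of $T$ of type $\beta$, form a Lusin family of size $\kappa$. ∎

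## 4. Counterexamples from Lusin families

**Proof of Theorem C(2).** Using a bijection, transfer the ideal of small sets and the Lusin family $(D_\delta:\delta<\kappa)$ from $\beta$ to $\kappa$. In this proof "small" refers to the transferred ideal, and $<$ is the order of $\kappa$. Bounded subsets of $\kappa$ are small. By Lemma 2.1, it suffices to build a forest on $\kappa$ all of whose antichains are small.

Assign to each $y<\kappa$ a finite set and an integer:
$$s(y)=\{\delta<y:y\notin D_\delta\},\qquad r(y)=\max\bigl(\{0\}\cup\{n<\omega:y\notin D_n\}\bigr).$$
For each finite $s\subseteq\kappa$ and each $n<\omega$,
$$\text{all $y$ outside a small set satisfy } s\subseteq s(y)\text{ and }r(y)>n.\tag{3}$$
Indeed, the exceptions are covered by a bounded set, the sets $D_\delta$ for $\delta\in s$, and $D_{n+1}$.

Let $(Y_\delta:\delta<\kappa)$ be a $\diamondsuit_\kappa$-sequence. Thus $Y_\delta\subseteq\delta$, and each $H\subseteq\kappa$ satisfies $H\cap\delta=Y_\delta$ for stationarily many $\delta$.

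By recursion on $\delta<\kappa$, we decide whether $\delta$ is *accepted*, and we give the vertex $\delta$ at most one parent, which will be a smaller ordinal. The ancestors of a vertex are its iterated parents, so later stages do not change them. Say that $z$ *serves* $\varepsilon$ if $z$ or one of its ancestors lies in $Y_\varepsilon$.

*Acceptance.* Accept $\delta$ if, for every finite set $s$ of accepted ordinals below $\delta$ and every $n<\omega$, some $z\in Y_\delta$ with $r(z)>n$ serves all members of $s$.

*The parent.* Let $s$ be the set of accepted members of $s(\delta)$. If $s$ is empty, give $\delta$ no parent. Otherwise let $\varepsilon=\max s$. Since $\varepsilon$ was accepted, some $z\in Y_\varepsilon$ with $r(z)>r(\delta)$ serves all members of $s\setminus\{\varepsilon\}$. This $z$ also serves $\varepsilon$. Make it the parent of $\delta$.

Each vertex has finitely many ancestors, and $r$ strictly decreases from parent to child. So there is no infinite chain, and we have a forest. By construction,
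$$\text{if $\varepsilon\in s(y)$ is accepted, then $y$ has an ancestor in $Y_\varepsilon$.}\tag{4}$$

Suppose that $H\subseteq\kappa$ is not small. By (3), for each finite $s\subseteq\kappa$ and each $n$ we can choose $z(s,n)\in H$ with $s\subseteq s(z(s,n))$ and $r(z(s,n))>n$. For a club of $\delta<\kappa$, we have $z(s,n)<\delta$ for all finite $s\subseteq\delta$ and all $n$. Choose such a $\delta$ with $H\cap\delta=Y_\delta$.

By (4), the points $z(s,n)$ witness that $\delta$ is accepted. By (4) again, the point $z(\{\delta\},0)\in H$ has an ancestor in $Y_\delta\subseteq H$. Thus $H$ is not an antichain. ∎

## 5. Large antichains when there is no Lusin family

Let $\beta$ be indecomposable of uncountable cardinality $\kappa$, and fix a forest on $\beta$. Since $\kappa=\omega^\kappa$, we can write $\beta=\kappa\cdot\beta'$. Cut $\beta$ into consecutive intervals $A_p$ $(p<\beta')$ of type $\kappa$. We now define a family of *cells*.

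If $\kappa$ is regular, the cells are the intervals $A_p$.

If $\kappa$ is singular, let $\sigma=\operatorname{cf}\kappa$. Choose cardinals $\lambda_i,\kappa_i$ $(i<\sigma)$, with each $\kappa_i$ regular, such that
$$\sigma\le\lambda_0,\qquad \sup_{h<i}\kappa_h\le\lambda_i<\kappa_i<\kappa,\qquad\sup_{i<\sigma}\lambda_i=\kappa.\tag{5}$$
Cut each $A_p$ into consecutive intervals $A_{p,i}$ of type $\kappa_i$, and fix an injection $e:\beta'\to\kappa$. The cells of *level* $i$ are the $A_{p,i}$ with $e(p)<\lambda_i$. There are at most $\lambda_i$ cells of level at most $i$. The cells of level less than $i$ contain at most $\lambda_i$ points in total.

In both cases the cells cover a final segment of each $A_p$, so their union has type $\beta$. Replacing each cell by a subset of the same cardinality does not change the type of any union of cells.

**Lemma 5.1.** *The cells can be shrunk, keeping their cardinalities, so that the following holds for their union $V$. The set $a(y)\cap V$ depends only on the cell containing $y$. In the singular case, it is contained in cells of lower level than that of $y$.*

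*Proof.* By the Δ-system lemma, shrink each cell $A$ so that the sets $a(y)$, $y\in A$, form a Δ-system with root $R_A$. Call $a(y)\setminus R_A$ the *petal* of $y$. Within one cell the petals are pairwise disjoint.

Now select points recursively. In the regular case, use $\kappa$ steps and visit each cell $\kappa$ times. In the singular case, treat the levels in increasing order. For level $i$, use $\kappa_i$ steps and visit each of its cells $\kappa_i$ times.

When $A$ is visited, fewer than $|A|$ points have been selected. So we can select a new $y\in A$ that lies in no petal of a selected point, and whose own petal contains no selected point. Keep only the selected points. Then $a(y)\cap V=R_A\cap V$ for $y\in A$.

In the singular case, also delete from each cell of level $i$ all points in the roots of cells of level at most $i$. There are at most $\lambda_i<\kappa_i$ such points. ∎

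**Proof of Theorem C(3).** We first find an infinite $\lambda$ such that $\beta$ is not $\lambda$-Lusin and the cells can all be taken of size at least $\lambda$. If $\kappa$ is regular, take $\lambda=\kappa$.

If $\kappa$ is singular, then $\beta$ fails to be $\lambda$-Lusin for some infinite $\lambda<\kappa$. Otherwise, take infinite cardinals $\nu_i<\kappa$ $(i<\sigma)$ with supremum $\kappa$, and Lusin families $(D_i:i<\sigma)$ and $(D^i_x:x<\nu_i)$. The sets $D_i\cup D^i_x$ would form a Lusin family of size $\kappa$. Having found $\lambda$, choose $\lambda_0\ge\lambda$ in (5).

Apply Lemma 5.1. Partition $V$ into sets $Q_\xi$ $(\xi<\lambda)$, each meeting every cell $A$ in $|A|$ points. Put
$$E_\xi=\{y\in V:a(y)\cap Q_\xi=\emptyset\}.$$
Each $E_\xi$ is a union of cells, and each $y\in V$ lies in all but finitely many $E_\xi$. Since $V$ has type $\beta$ and $\beta$ is not $\lambda$-Lusin, some $E_\xi$ has type $\beta$. Then $E_\xi\cap Q_\xi$ also has type $\beta$, and it is an antichain. ∎

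## 6. Singular cardinalities

**Proof of Theorem C(4).** Let $\sigma=\operatorname{cf}\kappa$, and let $S$ consist of $0$ and the nonzero limit ordinals below $\sigma$. Choose the cardinals in (5) so that $\kappa_i^{|S|}=\kappa_i$. If $\sigma=\omega$, this is automatic because $S=\{0\}$. If $\kappa$ is a strong limit, take $\kappa_i=(2^{\lambda_i})^+$.

Given a forest on $\beta$, apply Lemma 5.1 and restrict the forest to $V$. Write $\ell(y)$ for the level of $y$. Let $V_i$ be the set of points of level $i$, and define $V_{\le i}$ similarly. Each $V_i$ is an antichain, and each set $K(X)$ is a union of cells.

On each cell $A$ of level $i$, fix a map
$$y\longmapsto(c_j(y):j\in S)$$
onto ${}^S\kappa_i$, all of whose fibres have size $\kappa_i$. We will shrink cells repeatedly, using a new coordinate each time.

A *task* is either a cell, or a union of cells whose type is indecomposable and at least $\kappa$. Say that $X\subseteq V$ *spares* a task $W$ if $K(X)\cap W\notin U_W$. The sets that spare $W$ form an ideal. By (1):

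> $(*)$ If $X,X'$ are subsets of one antichain and $X\cap X'$ spares $W$, then at least one of $X,X'$ spares $W$.

**Claim.** *If a task $W$ is not a cell, then it contains $\operatorname{cf}(\operatorname{otp}W)$ successive tasks of smaller type whose union has type $\operatorname{otp}W$.*

Suppose first that $W$ has type $\kappa$. Each of its cells is bounded in $W$, and each final segment of $W$ contains cells of arbitrarily high level. So we can choose $\sigma$ successive cells with sizes cofinal in $\kappa$.

Otherwise $W$ has type $\kappa\cdot\gamma$ with $\gamma$ indecomposable. Write $\gamma$ as a sum of $\operatorname{cf}\gamma$ smaller powers of $\omega$, allowing $\omega^0=1$, and cut $W$ accordingly. No cell is cut. This is because cells are convex and have size less than $\kappa$, whereas each nonempty final segment of a piece has size $\kappa$. This proves the claim.

**The recursion.** For $j<\sigma$ we construct an antichain $Y_j\subseteq V_{\le j}$ and a set $\mathcal W_j$ of at most $\lambda_j$ tasks, such that:

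* $Y_j\cap V_{\le i}\subseteq Y_i$ and $\mathcal W_i\subseteq\mathcal W_j$ for $i<j$;
* $V\in\mathcal W_j$, and $Y_j$ spares every task in $\mathcal W_j$.

For $j\le\sigma$, write
$$Y_{<j}=\{y:\ell(y)<j,\text{ and }y\in Y_h\text{ whenever }\ell(y)\le h<j\}.$$
This is an antichain, since any two of its points lie in a common $Y_h$. Also $Y_{<h+1}=Y_h$. At stage $j$, put $\mathcal W=\{V\}\cup\bigcup_{i<j}\mathcal W_i$ and perform three steps.

*Step 1: find $X\subseteq Y_{<j}$ that spares every task in $\mathcal W$.* If $j$ is zero or a successor, take $X=Y_{<j}$.

Otherwise let $\mu=\sup_{i<j}\lambda_i$, so that $|\mathcal W|\le\mu$. There is a family of $\mu^+$ functions in $\prod_{i<j}\kappa_i$, any two of which differ at all sufficiently large $i<j$. To build it recursively, list the functions already chosen as $(f_\zeta:\zeta<\mu)$, with repetitions allowed, and choose the next function $g$ with $g(i)\notin\{f_\zeta(i):\zeta<\lambda_i\}$ for all $i<j$.

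For $g$ in this family put
$$X_g=\{y\in Y_{<j}:c_j(y)=g(\ell(y))\}.$$
If $g\ne g'$, then $X_g\cap X_{g'}\subseteq Y_h$ for all sufficiently large $h<j$. So this intersection spares every $W\in\mathcal W$. By $(*)$, each $W\in\mathcal W$ is spared by all but at most one $X_g$. Choose $g_j$ such that $X=X_{g_j}$ spares them all.

*Step 2: add points of level $j$.* For $\xi<\kappa_j$ put
$$Z_\xi=\{y\in V_j\setminus K(X):c_0(y)=\xi\}.$$
These are disjoint subsets of the antichain $V_j$. Since $|\mathcal W|<\kappa_j$, $(*)$ gives $\xi_j$ such that $Z_{\xi_j}$ spares every task in $\mathcal W$. Put $Y_j=X\cup Z_{\xi_j}$. This set spares every task in $\mathcal W$. It is an antichain, because $Z_{\xi_j}$ avoids $K(X)$ and ancestors have lower level.

*Step 3: expand tasks.* Consider each $W\in\mathcal W$ that is not a cell and satisfies $\operatorname{cf}(\operatorname{otp}W)\le\lambda_j$. The set
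$$W'=W\setminus\bigl(K(Y_j)\cup V_{\le j}\bigr)$$
is a task of the same type as $W$, because $Y_j$ spares $W$ and $|V_{\le j}|<\kappa$. Apply the claim to $W'$. Let $\mathcal W_j$ consist of $\mathcal W$ and all tasks obtained in this way. There are at most $\lambda_j$ of them. The new tasks are disjoint from $K(Y_j)$, so $Y_j$ spares them. This completes the recursion.

**The antichain.** Put $H=Y_{<\sigma}$. We show, by induction on $\operatorname{otp}W$, that
$$\operatorname{otp}(H\cap W)=\operatorname{otp}W\quad\text{for every }W\in\bigcup_{j<\sigma}\mathcal W_j.$$

Suppose that $W$ is a cell of level $i$. It was introduced before stage $i$, since tasks introduced in Step 3 of stage $j$ avoid $V_{\le j}$. So the set $X$ of stage $i$ spares $W$. As $K(X)$ is a union of cells, $W\cap K(X)=\emptyset$. Hence $H$ contains every $y\in W$ satisfying
$$c_0(y)=\xi_i\quad\text{and}\quad c_j(y)=g_j(i)\text{ for all limit }j\text{ with }i<j<\sigma.$$
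These points include a whole fibre, so $H\cap W$ has type $\kappa_i$.

If $W$ is not a cell, then $\operatorname{cf}(\operatorname{otp}W)<\kappa$, because $|W|=\kappa$ is singular. So $W$ was expanded at some stage. By the induction hypothesis, $H$ meets each of the resulting tasks in full type. Therefore it meets $W$ in full type.

Taking $W=V$ gives an antichain of type $\beta$. ∎

## 7. Martin's Axiom

The following result is due to Larson [L2], and to [EHM] in the countable case. We include a proof for completeness.

**Proposition 7.1.** *If $\beta$ is indecomposable and $\mathrm{MA}_{|\beta|}$ holds, then $P(\beta)$ holds. In particular, $P(\beta)$ holds in ZFC for countable indecomposable $\beta$.*

*Proof.* Fix a forest on $\beta$. For $W\subseteq\beta$ of indecomposable type, put
$$k(W)=\{x:K(\{x\})\cap W\in U_W\}.$$
Any two members of $k(W)$ have a common descendant. So $k(W)$ is a chain, and hence finite.

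For finite $F$, let $N(F)$ be the set of points equal or comparable to a member of $F$. If $F\cap k(W)=\emptyset$, then $W\setminus N(F)\in U_W$. In that case, for $w\in W$ and indecomposable $\gamma<\operatorname{otp}W$, let $W[F,w,\gamma]$ consist of the first $\gamma$ points of $W\setminus N(F)$ above $w$. This set is bounded in $W$, and $F\cap k(W[F,w,\gamma])=\emptyset$. Let $\mathcal W$ be the closure of $\{\beta\}$ under these operations. Then $|\mathcal W|\le|\beta|$.

A condition is a pair $(F,\mathcal S)$, where $F$ is a finite antichain, $\mathcal S$ is a finite subset of $\mathcal W$ containing $\beta$, and $F\cap k(W)=\emptyset$ for all $W\in\mathcal S$. Stronger conditions are larger in both coordinates.

Associate with a condition the finite function that is $1$ on $F$ and $0$ on
$$\bigcup_{y\in F}a(y)\ \cup\bigcup_{W\in\mathcal S}k(W).$$
Conditions with compatible functions are compatible. Since the poset of finite partial functions from $\beta$ to $2$ is ccc, so is our poset.

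Let $W\in\mathcal W$ and $w\in W$, and let $\gamma<\operatorname{otp}W$ be $1$ or indecomposable. Consider the conditions $(F,\mathcal S)$ satisfying one of the following:

* $F\cap k(W)\ne\emptyset$;
* $\gamma=1$, and $F$ contains a point of $W$ above $w$;
* $\gamma>1$, and $\mathcal S$ contains a bounded subset of $W$ of type $\gamma$ lying above $w$.

These conditions are dense. Indeed, suppose $F\cap k(W)=\emptyset$. If $\gamma>1$, add $W[F,w,\gamma]$ to $\mathcal S$. If $\gamma=1$, add to $F$ a point of $W\setminus N(F)$ above $w$ and outside the finite set $\bigcup_{W'\in\mathcal S}k(W')$.

Take a filter meeting these $|\beta|$ dense sets. The union $H$ of its first coordinates is an antichain. We show by induction on type that $H$ meets in full type every $W$ occurring in a second coordinate. For such $W$, no condition in the filter satisfies the first alternative. So $H\cap W$ contains, above any point of $W$, bounded subsets of each type $\omega^\varepsilon<\operatorname{otp}W$. If $\operatorname{otp}W=\omega^{\varepsilon+1}$, take $\omega$ successive subsets of type $\omega^\varepsilon$. If the exponent is a limit, take the supremum over $\varepsilon$. The case $W=\beta$ finishes the proof. ∎

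## 8. Proofs of Theorems A and B

**Proof of Theorem A.** (1) Suppose that $L$ has no ω-Erdős cardinal, and let $\kappa=(\beth_\omega)^+$. By (F4), $2^{\beth_\omega}=\kappa$, so $\diamondsuit_\kappa$ holds by (F3). By (F1) and (F2), $\mathrm{Fr}(\kappa)$ fails. Theorem C(1) gives a $\kappa$-Lusin ordinal $\beta$ of cardinality $\kappa$. By Theorem C(2), $P(\beta)$ fails.

(2) Let $\eta$ be ω-Erdős. By (F6), pass to a ccc extension satisfying MA and $2^{\aleph_0}>\eta$. By (F1), $\mathrm{Fr}(\eta)$ holds there. Let $\beta$ be indecomposable. If $|\beta|\le\eta$, Proposition 7.1 gives $P(\beta)$. If $|\beta|>\eta$, then $\beta$ is not $\eta$-Lusin by Theorem C(1). Hence it is not $|\beta|$-Lusin, and Theorem C(3) gives $P(\beta)$. By Lemma 2.2, every limit ordinal satisfies $P$.

Parts (1) and (2) give the two directions of the equiconsistency. ∎

**Lemma 8.1.** *If $\kappa$ is infinite and $\kappa^{\aleph_1}=\kappa$, then $P$ holds on a club in $\kappa^+$.*

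*Proof.* For $\gamma<\kappa^+$, order the functions $\omega_1\to\gamma+1$ by strict inequality at all but finitely many coordinates. This order is well-founded: an infinite decreasing sequence would decrease at every coordinate outside a countable set. It has at most $\kappa$ elements, so its height $\varphi(\gamma)$ is less than $\kappa^+$.

The indecomposable $\beta\in(\kappa,\kappa^+)$ closed under $\varphi$ form a club. Suppose that such a $\beta$ has a Lusin family $(D_x:x<\kappa)$. Since $\kappa\ge\omega_2$, there are $\gamma<\beta$ and a set $X$ of $\aleph_1$ indices such that $\operatorname{otp}D_x\le\gamma$ for $x\in X$. To see this, well-order the indices by nondecreasing $\operatorname{otp}D_x$ and take the first $\omega_1$ of them.

By (2), the functions $(\pi_x(y):x\in X)$, for $y<\beta$, form an increasing chain in the above order. Thus $\beta\le\varphi(\gamma)$, a contradiction. So $\beta$ is not $\kappa$-Lusin, and Theorem C(3) applies. ∎

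**Proof of Theorem B.** By (F5), every singular cardinal is a strong limit, and $\diamondsuit_\kappa$ holds for every regular uncountable $\kappa$. Let $\beta$ be indecomposable. If $|\beta|$ is countable or singular, then $P(\beta)$ holds by Proposition 7.1 or Theorem C(4). Otherwise, Theorem C(2) and C(3) show that $P(\beta)$ fails exactly when $\beta$ is $|\beta|$-Lusin.

Lemma 2.2 now gives (1). Part (2) follows from (1), Theorem C(1) and (F2). Part (3) follows from GCH and Lemma 8.1. ∎

## 9. Concluding remarks

**A conjecture of Shelah on ranks.** For a countably complete filter $D$, let $\operatorname{rk}_D(\gamma)$ be the rank of the constant function $\gamma$ among the ordinal-valued functions ordered by $<_D$. In the presence of choice, Conjecture 0.1 of [S3] says the following. If $\mu$ is a strong limit cardinal and $\gamma$ is an ordinal, then there is $\theta<\mu$ such that $\operatorname{rk}_D(\gamma)=\gamma$ for every $\theta$-complete filter $D$ on an ordinal below $\mu$.

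Theorem C(1) shows that this fails in $L$ for $\mu=\beth_\omega=\aleph_\omega$. There $\mathrm{Fr}(\aleph_\omega)$ fails by (F2), since the least ω-Erdős cardinal is inaccessible. So some $\beta$ is $\aleph_\omega$-Lusin. For $1\le n<\omega$, let $D$ be the co-bounded filter on $\omega_n$, which is $\aleph_n$-complete. By (2), the functions $(\pi_x(y):x<\omega_n)$, for $y\le\beta$, are $<_D$-increasing. They all lie below the constant function $\beta$. Hence $\operatorname{rk}_D(\beta)>\beta$ for every such $n$.

**Scope.** The criterion in Theorem B is a covering property of the ordinal, and we do not give a closed formula for it in ordinal arithmetic. We also do not decide whether CH can replace $\diamondsuit_{\omega_1}$ in Theorem C(2), or whether Theorem C(4) holds for all singular cardinals.
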